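\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\Fet}{\mathrm{Fet}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reduction modulo $p$ of local fundamental groups via embedded resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt, Gabber, and Olsson that the local \'etale fundamental group of a complex singularity is finite once the prime-to-$p$ fundamental groups of its reductions have order at most a fixed power of $p$. One embedded resolution and one Kummer cover take the place of hypercovers and root stacks.
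\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a finiteness criterion due to Bhatt, Gabber, and Olsson \cite{BGO}. Let $X$ be a scheme of finite type over $\CC$, and let $x\in X(\CC)$. Write $X^\circ$ for the punctured spectrum of the strict henselization of $X$ at $x$. We assume only that $X^\circ$ is connected, so that $\pi_1^{loc}(X,x):=\pi_1(X^\circ)$ is defined; the singularity may be non-isolated, non-normal, or reducible. Fix a model $(X_A,x_A)$ of $(X,x)$ over a finitely generated subring $A\subset\CC$. The criterion reads:

\begin{theorem}[{\cite[Theorem 1.2]{BGO}}]
\label{thm:main}
Let $c$ be a positive integer and $U\subset\Spec(A)$ a dense open subset. Suppose that
\[ \#\pi_1^{loc}(X_{\bar y},x_{\bar y})^{(p)}\le p^c \]
whenever $\bar y$ is a geometric point of characteristic $p$ lying over a closed point of $U$. Then $\pi_1^{loc}(X,x)$ is a finite group.
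\end{theorem}

Here $(-)^{(p)}$ denotes the maximal prime-to-$p$ quotient. For klt singularities, the hypothesis holds by \cite{CST} and the $F$-signature estimate \cite[Proposition 6.4]{BGO}, and one recovers the finiteness theorem of Xu \cite{Xu}. In that case, Ajit--Apsley \cite{AA} and Luo--Polstra \cite{LP} have recently obtained bounds independent of $p$. Their results strengthen the input to Theorem~\ref{thm:main} for klt singularities; for the theorem itself, we know of no proof other than the original one.

Any single cover of $X^\circ$ can be reduced modulo all large primes. The difficulty is to make ``large'' independent of the cover, and this is the content of the following statement.

\begin{theorem}
\label{thm:reduction}
There is a finitely generated ring $A'$ with $A\subset A'\subset\CC$ that has the following property. Let $p$ be a prime, let $A'\to k:=\overline{\mathbf F}_p$ be a homomorphism, and let $G$ be a finite group of order prime to $p$. If $X^\circ$ has a connected $G$-torsor, then so does $X_k^\circ$.
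\end{theorem}

This is the part of the constructibility theorem \cite[Theorem 4.1]{BGO} on which Theorem~\ref{thm:main} depends. The proof given there resolves singularities repeatedly to build a truncated hypercover of $X$, attaches a tower of root stacks to each term, and uses $h$-descent twice to express the covers of $X^\circ$ through a colimit of bicosimplicial limits of categories. The proof below uses a single resolution and involves only schemes. It quotes no result from \cite{BGO}.

\subsection*{Strategy of the proof and outline}
The main point is to resolve the ambient space and to keep the \emph{total} transform of $X$. Embed $X$ in $\mathbf A^n$, and blow up smooth centres until the preimage of $X$ is a normal crossings divisor. The fibres of each blowup are projective spaces, so $X^\circ$ and its preimage have the same covers, however singular $X$ may be. There are thus no descent data to record, and no hypercover is needed. The preimage is reducible, but Abhyankar's lemma applies to it with almost no change. Both facts are proven in \S\ref{sec:tools}.

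In \S\ref{sec:families}, we remove the ramification of a given torsor by a Kummer cover of the smooth ambient space. We then restrict the torsor to the fibre over $x$, specialize it to characteristic $p$, and retrace these steps there. This gives Theorem~\ref{thm:reduction}. In \S\ref{sec:groups}, Theorem~\ref{thm:main} follows from Bertrand's postulate.

\subsection*{Relation to earlier work}
The division into a geometric and a group-theoretic step is taken from \cite{BGO}, as is the idea of specializing along the proper fibre over $x$ after removing ramification. The specialization itself follows Grothendieck's argument in \cite[Exp.~X, \S3]{SGA1}. The Kummer cover is a form of Kawamata's covering trick \cite[Theorem 17]{Ka}; see \cite{Si} for its relation to root stacks. That morphisms with projective spaces as fibres preserve fundamental groups is classical, and blowups are used to adjust singular varieties without changing $\pi_1$ in, for example, \cite{KK}. Our contribution is to use this fact in place of the hypercover, which also lets one Kummer cover serve for the whole argument. Proposition~\ref{prop:group} is an effective form of \cite[Proposition 5.1]{BGO}. The choice of the prime $p$ in its proof comes from there, but we do without the prime number theorem.

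\subsection*{Notation}
All schemes are noetherian, and connected schemes are non-empty.

\subsubsection*{Covers}
We write $\Fet(W)$ for the category of finite \'etale covers of $W$, and identify a cover with its \'etale sheaf of sections. This category is insensitive to nilpotents, so we do not specify scheme structures on closed subsets. The open and closed subsets of $T\in\Fet(W)$ correspond to the $W$-maps $T\to W\sqcup W$. Hence a fully faithful pullback functor $\Fet(W)\to\Fet(W')$ preserves $\pi_0$ of every cover. Throughout, $G$ is a finite group and $N=\#G$.

\subsubsection*{Henselizations}
The strict henselization of $W$ at a geometric point $w$ is $W_w^{sh}$. For a map from $A$ to an algebraically closed field $\kappa$, we put $X_\kappa^\circ=(X_\kappa)^{sh}_{x_\kappa}-\{x_\kappa\}$. Completions give the same local fundamental groups \cite[p.~579]{El}.

\subsubsection*{Normal crossings}
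A finite family of effective Cartier divisors on a regular scheme is \emph{SNC} if, at every point, equations for the members through that point form part of a regular system of parameters. A family on a smooth $S$-scheme is \emph{SNC over $S$} if these equations locally form part of a system of \'etale coordinates over $S$.

\section{Tools for torsors}
\label{sec:tools}

In this section, we state the three classical theorems that we use, and adapt two of them to our setting.

\begin{theorem}[Principalization {\cite{Hi}, \cite[Chapter 3]{Ko}}]
\label{thm:hironaka}
Let $Z$ be a nowhere dense closed subset of a smooth complex variety. After finitely many blowups with smooth centres, the preimage of $Z$ is the union of an SNC family.
\end{theorem}

\begin{theorem}[Proper base change {\cite[Tag 0A48]{SP}}]
\label{thm:proper}
If $W$ is a proper scheme over a henselian local ring, with closed fibre $W_0$, then restriction $\Fet(W)\to\Fet(W_0)$ is an equivalence.
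\end{theorem}

\begin{theorem}[Abhyankar's lemma {\cite[Exp.~XIII, 5.2 and 5.3]{SGA1}}]
\label{thm:abhyankar}
Let $R$ be a strictly henselian regular local ring in which $N$ is invertible, and let $t_1,\dots,t_r$ be part of a regular system of parameters. Every $G$-torsor over $R[1/(t_1\cdots t_r)]$ becomes trivial after adjoining $N$-th roots of the $t_i$.
\end{theorem}

\subsection{Blowups}
We begin with a local test for a torsor to be a pullback.

\begin{lemma}
\label{lem:local}
Let $h:W'\to W$ be a morphism such that $W'_{(w)}:=W'\times_W W_w^{sh}$ is connected for every geometric point $w$ of $W$. Then $h^*:\Fet(W)\to\Fet(W')$ is fully faithful, and any $G$-torsor on $W'$ that is trivial on every $W'_{(w)}$ is the pullback of a $G$-torsor on $W$.
\end{lemma}
\begin{proof}
The stalk of $h_*T$ at $w$ is the set of sections of $T$ over $W'_{(w)}$. Any $S\in\Fet(W)$ splits over $W^{sh}_w$, so $S\to h_*h^*S$ is bijective on stalks; this gives full faithfulness. If $T$ is a torsor as in the statement, then $G$ acts simply transitively on the stalks of $h_*T$. Thus $h_*T$ is a torsor, and the map of torsors $h^*h_*T\to T$ is an isomorphism.
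\end{proof}

\begin{lemma}
\label{lem:blowup}
Let $h:W'\to W$ be a composite of proper morphisms whose fibres are projective spaces (of any dimensions $\geq 0$). Then $W'$ has a connected $G$-torsor if and only if $W$ does.
\end{lemma}
\begin{proof}
We may assume that there is only one morphism. A projective space over a separably closed field is connected and simply connected, so the same is true of each $W'_{(w)}$ by Theorem~\ref{thm:proper}. By Lemma~\ref{lem:local}, every $G$-torsor on $W'$ is a pullback, and pullback preserves $\pi_0$.
\end{proof}

\subsection{Unions of strata}
Next, we extend Abhyankar's lemma to certain reducible schemes.

\begin{lemma}
\label{lem:strata}
Let $M$ be a regular scheme with an SNC family $\{B_i\}\sqcup\{C_j\}$. Put $B=\bigcup B_i$, and let $W\subset M$ be a union of intersections of some of the $C_j$.
\begin{enumerate}
\item Restriction $\Fet(W)\to\Fet(W-B)$ is fully faithful.
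\item Assume that $N$ is invertible on $M$. Let $h:M'\to M$ be a morphism from a regular scheme such that $h^*B_i=NB_i'$, where $\{B'_i\}\sqcup\{h^*C_j\}$ is an SNC family. Then, for every $G$-torsor $T$ on $W-B$, the pullback $h^*T$ extends to a $G$-torsor on $h^{-1}(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} to the open immersions $W-B\subset W$ and $h^{-1}(W-B)\subset h^{-1}(W)$. It allows us to assume that $M$ and $M'$ are strictly local, that $h$ is local, and that $W$ is non-empty. We must then show that $W-B$ and $h^{-1}(W-B)$ are connected, and that $h^*T$ is trivial. Discard the empty divisors, and let $t_i$ be an equation for $B_i$.

Write $W=\bigcup W_\alpha$, with each $W_\alpha$ an intersection of some $C_j$. Every intersection of $W_\alpha$'s is regular and strictly local, with the $t_i$ as part of a regular system of parameters. In particular, it remains connected when $B$ is removed. So the closed subsets $W_\alpha-B$ covering $W-B$ are connected, have connected pairwise intersections, and have a point in common. The same holds for their preimages $U_\alpha\subset M'$. This proves the connectedness assertions.

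Units on $M'$ are $N$-th powers, and hence so are the $h^*t_i$. By Theorem~\ref{thm:abhyankar} for $W_\alpha$, the torsor $h^*T$ is trivial on each $U_\alpha$. Fix a geometric point of $h^*T$ lying over $\bigcap U_\alpha$, and take the section through it over each $U_\alpha$. These sections agree on the connected overlaps. The union of their images is therefore a closed subset whose $N$ translates partition $h^*T$. It is then also open, and trivializes $h^*T$.
\end{proof}

\section{Local covers in arithmetic families}
\label{sec:families}

In this section, we prove Theorem~\ref{thm:reduction}. The ring $A'$ is chosen in \S\ref{ss:model}, before $p$ and $G$ are given.

\subsection{The model}
\label{ss:model}
After shrinking $X$ around $x$, embed it as a nowhere dense closed subscheme of some $\mathbf A^n$, with $x=0$. Blow up the origin, and then apply Theorem~\ref{thm:hironaka} to the preimage of $X$. We obtain a composite $f:Y\to\mathbf A^n$ of blowups with smooth centres, and an SNC family $\{E_1,\dots,E_r\}\sqcup\{D_j\}$ of prime divisors on $Y$, such that, as sets,
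\begin{equation}
\label{eq:total}
f^{-1}(0)=E:=\bigcup E_i \qquad\text{and}\qquad f^{-1}(X)=E\cup D,\quad\text{where } D:=\bigcup D_j.
\end{equation}

To extract roots along $E$, we need some auxiliary divisors. Choose a very ample line bundle $L_0$ on $Y$ such that each $L_i:=L_0(E_i)$ is very ample. Take $n+1$ general hyperplane sections for each of $L_0,\dots,L_r$, and call the resulting divisors $H_l$. By Bertini's theorem, $\{E_i\}\sqcup\{D_j\}\sqcup\{H_l\}$ is SNC. Choose rational functions whose divisors form a basis for the group of principal divisors in $\bigoplus\ZZ E_i\oplus\bigoplus\ZZ H_l$, and let $\Lambda\subset\CC(Y)^\times$ be the free abelian group that they generate. If $P_1,\dots,P_m$ are distinct members of $\{E_i\}\sqcup\{H_l\}$ and $m\le n$, then
\begin{equation}
\label{eq:onto}
(\ord_{P_1},\dots,\ord_{P_m}):\Lambda\longrightarrow\ZZ^m \quad\text{is surjective.}
\end{equation}
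Indeed, for each $i$, one of the $n+1$ sections chosen for $L_i$, say $H^{(i)}$, is not among the $P_a$. The principal divisors $E_i+H^{(0)}-H^{(i)}$ and $H_l-H^{(i)}$, for $H_l\in|L_i|$, then yield all the standard basis vectors.

Now choose $A'$ so large that these data descend to it. That is, over $A'$ we have the embedding of a neighbourhood of $x_{A'}$ with $x_{A'}=0$, the blowups with centres smooth over $A'$, the family $\{E_i\}\sqcup\{D_j\}\sqcup\{H_l\}$ which is SNC over $A'$, the equalities \eqref{eq:total}, and the basis of $\Lambda$ with the same formulas for its divisors. By inverting one more element, we also arrange that $A'$ is \'etale over a polynomial ring $\ZZ[u_1,\dots,u_d]$.

For an algebraically closed field $\kappa$ over $A'$, let $Y^{sh}_\kappa$ and $D_\kappa^{sh}$ be the base changes of $Y_\kappa$ and $D_\kappa$ to $(\mathbf A^n_\kappa)^{sh}_0$. Put
\[ D_\kappa^\circ=D_\kappa^{sh}-E \qquad\text{and}\qquad F=D\cap E. \]
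Then $F$ is proper over $A'$, and $D^{sh}_\kappa$ is proper over $(\mathbf A^n_\kappa)^{sh}_0$ with closed fibre $F_\kappa$. By \eqref{eq:total}, the map $D_\kappa^\circ\to X_\kappa^\circ$ is, up to nilpotents, a base change of $f$. Lemma~\ref{lem:blowup} therefore gives:
\begin{equation}
\label{eq:XD}
\text{$X_\kappa^\circ$ has a connected $G$-torsor if and only if $D_\kappa^\circ$ does.}
\end{equation}

\subsection{The Kummer cover}
Fix $A'\to k=\overline{\mathbf F}_p$ and $G$ with $p\nmid N$. We first link $k$ to $\CC$. Let $V$ be the ring of Witt vectors of $k$, and $K$ its fraction field. The residue classes of $V$ are uncountable, so the images of the $u_i$ in $k$ have algebraically independent lifts. By Hensel's lemma, these extend to a lift $A'\to V$ of $A'\to k$, which is injective because $A'$ is a domain algebraic over $\ZZ[u_1,\dots,u_d]$. Both $\overline K$ and $\CC$ have transcendence degree $2^{\aleph_0}$ over $A'$, so we may identify them as $A'$-algebras. By \emph{enlarging $V$}, we mean replacing it with its normalization in a finite extension of $K$ inside $\CC$; this is again a complete discrete valuation ring with residue field $k$.

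The next lemma is Kawamata's trick over $V$. Its conclusions persist when $V$ is enlarged.

\begin{lemma}
\label{lem:kummer}
There exist a finite surjection $\rho:\wt Y\to Y_V$, a finite group $\Gamma$ acting on $\wt Y$ over $Y_V$, and elements $\gamma_l\in\Gamma$ with the following properties.
\begin{enumerate}
\item The scheme $\wt Y$ is smooth over $V$, the reduced preimages $\wt E_i$, $\wt D_j$, $\wt H_l$ form an SNC family over $V$, and $\rho^*E_i=N\wt E_i$, $\rho^*D_j=\wt D_j$.
\item The group $\Gamma$ is transitive on the geometric fibres of $\rho$, and $\gamma_l$ is the identity on $\wt H_l$. The stabilizer of a geometric point outside $\rho^{-1}(E)$ is generated by those $\gamma_l$ for which $\wt H_l$ contains the point.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $\Lambda$ are units away from $E\cup\bigcup H_l$. Over this open set, $\mathcal O\otimes_{\ZZ[\Lambda]}\ZZ[\Lambda^{1/N}]$ defines a torsor under $\Gamma:=\mathrm{Hom}(\Lambda,\mu_N(V))$. Let $\wt Y$ be the normalization of $Y_V$ in it. Fix a primitive $N$-th root of unity $\zeta\in V$, and let $\gamma_l$ be the character $g\mapsto\zeta^{\ord_{H_l}(g)}$.

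Let $y\in Y_V$, and let $P_1,\dots,P_m$ be the members of $\{E_i\}\sqcup\{H_l\}$ through $y$, so that $m\le n$. By \eqref{eq:onto}, there is a basis $g_1,\dots,g_e$ of $\Lambda$ such that, on a small neighbourhood $\Spec(R)$ of $y$, the function $g_a$ is an equation for $P_a$ if $a\le m$, and a unit if $a>m$. Put
\[ \wt R=R[z_1,\dots,z_e]/(z_1^N-g_1,\dots,z_e^N-g_e). \]
Complete $g_1,\dots,g_m$ and equations for the $D_j$ through $y$ to \'etale coordinates on $R$ over $V$. Replacing $g_1,\dots,g_m$ by $z_1,\dots,z_m$ gives \'etale coordinates on $\wt R$. So $\wt R$ is smooth over $V$, hence normal, and $\Spec(\wt R)=\rho^{-1}(\Spec(R))$. These coordinates give (1). An element $\gamma\in\Gamma$ acts by $z_a\mapsto\gamma(g_a)z_a$, and $z_a$ vanishes above $y$ exactly when $a\le m$. This gives (2).
\end{proof}

\subsection{Specializing a torsor}
For a $Y_V$-scheme $W$, write $\wt W=W\times_{Y_V}\wt Y$. The following notion records what is needed to return from $\wt Y$ to $Y$.

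\begin{definition}
A $G$-torsor $T$ on $\wt W$ is \emph{good} if the action of $\Gamma$ on $\wt W$ lifts to an action on $T$, commuting with $G$, such that
\begin{enumerate}[(a)]
\item $\pi_0(T)$ is a single $\Gamma$-orbit, and
\item each $\gamma_l$ is the identity on $T\times_{\wt Y}\wt H_l$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:good}
For $\kappa\in\{\CC,k\}$, the good torsors on $\wt D_\kappa^\circ$ are exactly the pullbacks of the connected $G$-torsors on $D_\kappa^\circ$.
\end{lemma}
\begin{proof}
For any $G$-torsor $S$ on $D^\circ_\kappa$, Lemma~\ref{lem:kummer} (2) shows that the natural action on $\wt S=\rho^*S$ satisfies (b), and that $\pi_0(S)=\pi_0(\wt S)/\Gamma$. It remains to show that a good torsor $T$ is equivariantly isomorphic to some $\wt S$. Put $S=(\rho_*T)^\Gamma$. Let $\wt w$ be a geometric point of $\wt D_\kappa^\circ$. As $\rho$ is finite and $\Gamma$ is transitive on its fibres, the stalk of $S$ at $\rho(\wt w)$ is the subset of $T_{\wt w}$ fixed by the stabilizer of $\wt w$. By (b) and Lemma~\ref{lem:kummer} (2), this is all of $T_{\wt w}$. So $S$ is a $G$-torsor, and $\rho^*S\to T$ is the required isomorphism.
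\end{proof}

We will move a good torsor from left to right along the chain
\begin{equation}
\label{eq:chain}
\wt D_\CC^\circ\ \subset\ \wt D_\CC^{sh}\ \supset\ \wt F_\CC\ \longrightarrow\ \wt F_K\ \subset\ \wt F_V\ \supset\ \wt F_k\ \subset\ \wt D_k^{sh}\ \supset\ \wt D_k^\circ.
\end{equation}

\begin{lemma}
\label{lem:transport}
Let $\wt W'\subset\wt W$ be one of the six inclusions in \eqref{eq:chain}. A $G$-torsor $T$ on $\wt W$ is good if and only if its restriction to $\wt W'$ is good.
\end{lemma}
\begin{proof}
Both restriction functors
\[ \Fet(\wt W)\to\Fet(\wt W') \qquad\text{and}\qquad \Fet(\wt W\times_{\wt Y}\wt H_l)\to\Fet(\wt W'\times_{\wt Y}\wt H_l) \]
are fully faithful. For the three inclusions of closed fibres, this is Theorem~\ref{thm:proper}. For the three open inclusions, it is Lemma~\ref{lem:strata} (1), applied to $\wt Y^{sh}_\kappa$ with $B=\bigcup\wt E_i$, or to $\wt Y$ with $B$ the special fibre.

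A lift of the $\Gamma$-action is a compatible family of isomorphisms of torsors $T\to\gamma^*T$. The first functor therefore matches the lifts to $T$ with the lifts to its restriction. It preserves $\pi_0$, so it respects (a). Condition (b) asks that a certain automorphism in $\Fet(\wt W\times_{\wt Y}\wt H_l)$ be the identity, and this can be tested after applying the second functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that $X^\circ$ has a connected $G$-torsor. By \eqref{eq:XD}, so does $D_\CC^\circ$, and its pullback to $\wt D_\CC^\circ$ is good by Lemma~\ref{lem:good}. This pullback extends to $\wt D_\CC^{sh}$ by Lemma~\ref{lem:strata} (2), applied to $\wt Y^{sh}_\CC\to Y^{sh}_\CC$ with $B=E$. By Lemma~\ref{lem:transport}, the extension restricts to a good torsor $T_\CC$ on $\wt F_\CC$.

Since $\CC=\overline K$, we can enlarge $V$ so that $T_\CC$ and its $\Gamma$-action descend to a torsor $T_K$ on $\wt F_K$. Let $\varpi\in V$ be a uniformizer. Apply Lemma~\ref{lem:strata} (2) to $\wt Y\otimes_VV[\varpi^{1/N}]\to\wt Y$, with $B$ the special fibre and $W=\wt F_V=\bigcup(\wt D_j\cap\wt E_i)$. It shows that, after we enlarge $V$ to $V[\varpi^{1/N}]$, the torsor $T_K$ extends to $\wt F_V$. Moreover, $T_K$ is good, because (a) and (b) descend along the faithfully flat map $T_\CC\to T_K$.

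Restrict this extension to $\wt F_k$, lift it to $\wt D_k^{sh}$ by Theorem~\ref{thm:proper}, and restrict again to $\wt D_k^\circ$. The resulting torsor is good by Lemma~\ref{lem:transport}. By Lemma~\ref{lem:good} and \eqref{eq:XD}, there is a connected $G$-torsor on $X_k^\circ$.
\end{proof}

\section{A bound for the order of a profinite group}
\label{sec:groups}

In this section, we finish the proof with a counting argument.

\begin{proposition}
\label{prop:group}
Let $\Pi$ be a profinite group, and let $b$ and $c$ be positive integers. If $\#\Pi^{(p)}\le p^c$ for every prime $p>b$, then $\#\Pi\le\big(2^{(c+1)^2}b\big)^c$.
\end{proposition}
\begin{proof}
Let $N$ be the order of a finite continuous quotient of $\Pi$, and let $p$ be the least prime greater than $b$ that does not divide $N$. Then $N\le p^c$, so it suffices to show that $p\le 2^{(c+1)^2}b$. Suppose not. By Bertrand's postulate, each of the disjoint intervals $(p/2^i,\,p/2^{i-1})$, for $1\le i\le c+1$, contains a prime. These $c+1$ primes lie strictly between $b$ and $p$, so they all divide $N$. Hence $N>(p/2^{c+1})^{c+1}>p^c$, a contradiction.
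\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A'$ as in Theorem~\ref{thm:reduction}, and let $U'\subset\Spec(A')$ be the preimage of $U$. It is of finite type over $\ZZ$ and has a point of characteristic $0$. By Chevalley's theorem, there is an integer $b\geq 1$ such that $U'$ has an $\overline{\mathbf F}_p$-point $\bar y$ for every prime $p>b$. Such a point lies over a closed point of $U$. By Theorem~\ref{thm:reduction}, every finite prime-to-$p$ quotient of $\pi_1^{loc}(X,x)$ is a quotient of $\pi_1^{loc}(X_{\bar y},x_{\bar y})^{(p)}$, and so has order at most $p^c$. Proposition~\ref{prop:group} now shows that $\pi_1^{loc}(X,x)$ is finite.
\end{proof}

\end{document}
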